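\documentclass[11pt, reqno]{amsart}

\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\HH{{\mathbf H}}
\def\PP{{\mathbb P}}
\def\mac{^{\langle 2\rangle}}
\def\be{\bfseries\em}

\begin{document}

\title{Cayley--Bacharach sets and reduced level algebras\\ of socle degree $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we classify the $h$-vectors $\HH=(1,a,b,c)$ of Cayley--Bacharach sets of points, of reduced level algebras, and of two-dimensional doubly Cohen--Macaulay complexes, in every codimension and characteristic. Socle degree $3$ is the first nontrivial case of these problems. The main step shows that the kernel of a general linear form in degree one, on a general Artinian reduction of a set of points, comes from idempotent functions on the points and forces linear socle elements.

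We prove that
\begin{itemize}
\item[(a)] $\HH$ is the $h$-vector of a Cayley--Bacharach set if and only if $(1,\,a-2m-1,\,b-a+m,\,\max\{c-b,0\})$ is an $O$-sequence for some $0\le m\le c-1$, and
\item[(b)] $\HH$ is the $h$-vector of a reduced level algebra if and only if it is the $h$-vector of a two-dimensional doubly Cohen--Macaulay complex, if and only if $b\le ac$ and the condition in (a) holds with $m=0$.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of any characteristic, and let $S$ be a standard graded Cohen--Macaulay $k$-algebra. An {\em Artinian reduction} $A$ of $S$ is its quotient by a maximal regular sequence of linear forms. The {\em $h$-vector} of $S$ is
$$
\HH=(h_0,h_1,\dots,h_s), \qquad h_i=\dim_kA_i,\quad h_s\ne0 ,
$$
and $s$ is the {\em socle degree}. The algebra $S$ is {\em level} if the socle of $A$ equals $A_s$. These notions do not depend on the choice of $A$. We apply them to a finite set $X\subset\PP^n$ through its homogeneous coordinate ring, and to a simplicial complex through its Stanley--Reisner ring.

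Every positive integer $n$ has a unique expansion $n=\binom{n_i}{i}+\dots+\binom{n_j}{j}$ with $n_i>\dots>n_j\ge j\ge1$. We put
$$
n^{\langle i\rangle}=\binom{n_i+1}{i+1}+\dots+\binom{n_j+1}{j+1},\qquad 0^{\langle i\rangle}=0 .
$$
An {\em $O$-sequence} is a sequence $(1,h_1,h_2,\dots)$ of nonnegative integers with $h_{i+1}\le h_i^{\langle i\rangle}$ for all $i\ge 1$.

A finite set $X$ of socle degree $s$ is a {\em Cayley--Bacharach set} if every form of degree $s-1$ which vanishes at all points of $X$ but one vanishes on $X$. Level sets of points have this property. A simplicial complex is {\em doubly Cohen--Macaulay} if it is Cohen--Macaulay and the deletion of any vertex is Cohen--Macaulay of the same dimension. The Stanley--Reisner ring of such a complex is reduced and level.

Every finite $O$-sequence is the $h$-vector of a set of points \cite{GMR}, and it is natural to ask which ones remain under each of the conditions above. Geramita, Kreuzer and Robbiano \cite{GKR} showed that a Cayley--Bacharach set satisfies
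\begin{equation}\label{EQ:GKR}
h_0+\dots+h_j\le h_{s-j}+\dots+h_s\qquad(0\le j\le s),
\end{equation}
and the Cayley--Bacharach sets with symmetric $h$-vector are the arithmetically Gorenstein ones \cite{DGO}. Artinian level algebras and level sets of points are compared in the memoir \cite{GHMS}, which also tabulates small cases in codimension $3$.

Doubly Cohen--Macaulay complexes were introduced by Baclawski \cite{Ba}. The work on their $h$-vectors has concentrated on the inequalities proposed in Problem~4.2 of \cite{Sw}. Nevo \cite{Ne} proved that $(1,h_1-1,h_2-h_1)$ is an $O$-sequence in dimension at least two, the problem is treated in characteristic $2$ in \cite{APP}, and Larson and Stapledon \cite{LS} classified the possible differences $h_{s-i}-h_i$. For the larger class of Buchsbaum complexes, the $h$-vectors in dimension two were found by Murai \cite{Mu}.

When $s\le2$, general points are level and realize every $O$-sequence. To our knowledge, none of the three classes has been classified for $s=3$. We do this here. For positive integers $a,b,c$, we prove that $\HH=(1,a,b,c)$ is the $h$-vector of
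\begin{itemize}
\item[(a)] a Cayley--Bacharach set if and only if
$$
(1,\ a-2m-1,\ b-a+m,\ \max\{c-b,0\})
$$
is an $O$-sequence for some integer $0\le m\le c-1$ (Theorem~\ref{T:CB}), and of
\item[(b)] a reduced level algebra, or a level set of points, or a two-dimensional doubly Cohen--Macaulay complex, if and only if
\begin{equation}\label{EQ:level}
a\le b\le\binom{a+1}{2}\qquad\text{and}\qquad \frac ba\le c\le b+(b-a)\mac
\end{equation}
(Theorem~\ref{T:level}).
\end{itemize}
We also obtain restrictions on $(h_1,h_2,h_3)$ in every socle degree $s\ge3$ (Theorem~\ref{T:nec}), but we do not claim a classification for $s\ge4$.

For complexes, the necessity of \eqref{EQ:level} can also be deduced from the rigidity theorem of \cite{Ne} and levelness, so the new part in that case is the construction. For points, the inequality $a\le b$ in (b) also follows from the linear form of Kneser's theorem (see \cite{MZ}). A condition of the same shape as (a), likewise obtained by factoring out linear socle elements of a general section, was used for simplicial balls by Grisales G\'omez, Murai and Novik \cite{GMN}.

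Section 2 collects the tools. Section 3 contains the necessary conditions. In Section 4 we construct the complexes needed for (b), and in Section 5 the remaining Cayley--Bacharach sets.

\section{Background and Preliminaries}

We start with two classical theorems.

\begin{thm}[Macaulay; Theorem 4.2.10, \cite{BH}]\label{T:Mac}
The Hilbert function of a standard graded $k$-algebra is an $O$-sequence.
\end{thm}

\begin{thm}[\cite{Ba}; Section III.3, \cite{St}]\label{T:Bac}
The Stanley--Reisner ring of a $(d-1)$-dimensional doubly Cohen--Macaulay complex is level of socle degree $d$.
\end{thm}

The following lemma reduces the study of reduced algebras to that of points.

\begin{lem}\label{L:Bertini}
The $h$-vector of a reduced level algebra $S\ne k$ is the $h$-vector of a level set of points.
\end{lem}

\begin{proof}
Suppose that $\dim S\ge2$ and let $x$ be a general linear form. Then $\operatorname{Proj}(S/xS)$ is reduced by Bertini's theorem (Th\'eor\`eme I.6.3, \cite{Jo}). Since $S/xS$ is Cohen--Macaulay of positive dimension, it is a reduced ring. It is level with the same $h$-vector as $S$. Repeating this, we reach a reduced algebra of dimension one, which is the coordinate ring of a finite set of points.
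\end{proof}

The next observation on maps of maximal rank goes back to Flanders \cite{Fl}.

\begin{lem}\label{L:rank}
Let $\varphi,\psi$ be linear maps between two finite-dimensional $k$-vector spaces. If $\operatorname{rank}(\varphi+\tau\psi)\le\operatorname{rank}\varphi$ for all $\tau\in k$, then $\psi(\ker\varphi)\subset\operatorname{im}\varphi$.
\end{lem}

\begin{proof}
Let $\varphi(u_1),\dots,\varphi(u_r)$ be a basis of $\operatorname{im}\varphi$. Suppose that $\varphi(u)=0$ and $\psi(u)\notin\operatorname{im}\varphi$. The vectors
$$
(\varphi+\tau\psi)(u_1),\ \dots,\ (\varphi+\tau\psi)(u_r),\ \psi(u)
$$
are independent for $\tau=0$, and hence for general $\tau$. For $\tau\ne0$ they all lie in the image of $\varphi+\tau\psi$, a contradiction.
\end{proof}

\begin{rem}\label{R:dict}
Let $X$ be a finite set of at least two points, with coordinate ring $S$ and $h$-vector $(1,h_1,\dots,h_s)$. Let $E=k^X$ be the algebra of functions on $X$, and let $e_p\in E$ be the indicator function of $p\in X$. Fix a linear form $x_0$ vanishing nowhere on $X$. The map $F\mapsto F/x_0^j$ identifies $S_1$ with a subspace $V\subset E$ containing $1$, and identifies $S_j$ with the span $V^j$ of the products of $j$ elements of $V$. Thus
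$$
k=V^0\subsetneq V\subsetneq\dots\subsetneq V^s=E,\qquad \dim_kV^j=1+h_1+\dots+h_j .
$$
The Artinian reduction $S/x_0S$ has components $V^j/V^{j-1}$. Hence
\begin{itemize}
\item[(a)] $X$ is a Cayley--Bacharach set if and only if $V^{s-1}$ contains no $e_p$, and
\item[(b)] $X$ is level if and only if, for $1\le j<s$, every $f\in V^j$ with $fV\subset V^j$ lies in $V^{j-1}$.
\end{itemize}
Since $e_pV=ke_p$ and $e_p\notin V^0$, we recover the fact that level sets are Cayley--Bacharach sets.

A subalgebra $\Sigma\subset E$, always assumed to contain $1$, is spanned by the indicator functions of the blocks of a partition of $X$. In particular, $E$ has only finitely many subalgebras.
\end{rem}

\section{$O$-sequences with the Cayley--Bacharach Condition}

Throughout this section we use the notation of Remark~\ref{R:dict}. Both necessary conditions come from the following proposition.

\begin{pro}\label{P:key}
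Suppose that $s\ge3$ and that $V^2$ contains no $e_p$. Then there are a subalgebra $\Sigma\subset E$ with $\Sigma V^2\subset V^2$ and an integer $0\le m\le\dim_k\Sigma-1$ such that
\begin{equation}\label{EQ:key}
(1,\ h_1-2m-1,\ h_2-h_1+m,\ \max\{h_3-h_2,0\})
\end{equation}
is an $O$-sequence.
\end{pro}

\begin{proof}
For $(y,z)\in V\times V$, consider the linear map
$$
\varphi_{y,z}:V\oplus V\longrightarrow V^2,\qquad (u,v)\longmapsto zu-yv,
$$
with image $U_{y,z}=yV+zV$. Let $\Omega\subset V\times V$ be the set of pairs for which $\varphi_{y,z}$ has the largest possible rank, $y$ vanishes nowhere on $X$, and $z/y$ is injective on $X$. Each of these conditions is open and nonempty, so $\Omega$ is a nonempty irreducible variety.

\medskip
\noindent{\be Step 1. The subalgebra $\Sigma$.}
For a subalgebra $\Sigma'\subset E$, put
$$
\Omega_{\Sigma'}=\{(y,z)\in\Omega\mid \Sigma'U_{y,z}\subset U_{y,z}\}.
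$$
This set is closed in $\Omega$, because $\dim_kU_{y,z}$ is constant on $\Omega$. There are finitely many subalgebras, so we may fix $(y,z)\in\Omega$ lying in none of the sets $\Omega_{\Sigma'}$ which differ from $\Omega$. Write $U=U_{y,z}$ and let
$$
\Sigma=\{w\in E\mid wU\subset U\}.
$$
This is a subalgebra and $(y,z)\in\Omega_\Sigma$. Therefore $\Omega_\Sigma=\Omega$. In particular $\Sigma\,y'V\subset V^2$ for every $(y',z')\in\Omega$. These elements $y'$ span $V$, and so
$$
\Sigma V^2\subset V^2 .
$$
As $1\in V^2$, we get $\Sigma\subset V^2$. By hypothesis, every block of $\Sigma$ then has at least two points.

\medskip
\noindent{\be Step 2. The kernel of $\varphi_{y,z}$.}
Let
$$
N=\{w\in E\mid wy\in V\text{ and }wz\in V\},\qquad m=\dim_kN-1 .
$$
We have $m\ge0$ since $1\in N$. As $y$ is a unit of $E$,
$$
\ker\varphi_{y,z}=\{(wy,wz)\mid w\in N\},
$$
and thus
\begin{equation}\label{EQ:dimU}
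\dim_kU=2(h_1+1)-(m+1)=2h_1+1-m .
\end{equation}
The map $\varphi_{y,z}$ depends linearly on $(y,z)$ and has maximal rank in this family. So Lemma~\ref{L:rank} applies with $\psi=\varphi_{0,t}$ and with $\psi=\varphi_{t,0}$, for any $t\in V$. It gives $twy\in U$ and $twz\in U$ for all $w\in N$. In other words,
\begin{equation}\label{EQ:soc}
(Ny+Nz)\,V\subset U .
\end{equation}
This says that $NU\subset U$. Hence $N\subset\Sigma$ and $m\le\dim_k\Sigma-1$.

\medskip
\noindent{\be Step 3. The linear socle.}
Put $W=Ny+Nz$, a subspace of $V$ containing $y$ and $z$. Suppose that $w_1y+w_2z=0$ with $w_1,w_2\in N$. On each block of $\Sigma$ the functions $w_1$ and $w_2$ are constant, while $z/y$ takes at least two values. It follows that $w_1=w_2=0$. Therefore
$$
\dim_kW=2m+2 .
$$
Regard $W$ as a space of linear forms of $S$, and let $B=S/WS$. By \eqref{EQ:soc}, the ideals $WS$ and $(y,z)$ agree in degrees at least $2$. Since $S/yS$ is an Artinian reduction of $S$, we obtain
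$$
\begin{array}{llll}
\dim_kB_1&=&(h_1+1)-(2m+2)\ =\ h_1-2m-1,\\[.5ex]
\dim_kB_2&=&(1+h_1+h_2)-\dim_kU\ =\ h_2-h_1+m&\quad(\text{by \eqref{EQ:dimU}}),\\[.5ex]
\dim_kB_3&=&\dim_k\big((S/yS)_3\big/z(S/yS)_2\big)\ \ge\ h_3-h_2 .
\end{array}
$$
By Theorem~\ref{T:Mac}, the sequence \eqref{EQ:key} is an $O$-sequence.
\end{proof}

\begin{thm}\label{T:nec}
Let $X$ be a finite set of points with $h$-vector $(1,h_1,\dots,h_s)$, where $s\ge3$.
\begin{itemize}
\item[(a)] If $X$ is a Cayley--Bacharach set, then \eqref{EQ:key} is an $O$-sequence for some $0\le m\le h_s-1$.
\item[(b)] If $X$ is level, then \eqref{EQ:key} is an $O$-sequence for $m=0$.
\end{itemize}
\end{thm}

\begin{proof}
In both cases $V^{s-1}$ contains no $e_p$, and neither does its subspace $V^2$. Let $\Sigma$ and $m$ be as in Proposition~\ref{P:key}.

\medskip
(a) Let $\varepsilon_1,\dots,\varepsilon_r$ be the indicator functions of the blocks of $\Sigma$. Since $s-1\ge2$, we have $\Sigma V^{s-1}\subset V^{s-1}$, and so
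$$
V^{s-1}=\varepsilon_1V^{s-1}\oplus\dots\oplus\varepsilon_rV^{s-1}.
$$
No summand $\varepsilon_iV^{s-1}$ equals $\varepsilon_iE$, for it would then contain some $e_p$. Hence $h_s=\dim_kE/V^{s-1}\ge r\ge m+1$.

\medskip
(b) Let $w\in\Sigma$ and $v\in V$. Then $wv\in V^2$ and $wvV\subset V^2$, so $wv\in V$ by Remark~\ref{R:dict} (b) with $j=2$. Thus $wV\subset V$, and in particular $w\in V$. The same remark with $j=1$ gives $w\in k$. Hence $\Sigma=k$ and $m=0$.
\end{proof}

\begin{exmp}
The $O$-sequence $\HH=(1,5,5,7)$ satisfies \eqref{EQ:GKR}. For $m=0,1,2$ the sequence \eqref{EQ:key} is
$$
(1,4,0,2),\qquad(1,2,1,2),\qquad(1,0,2,2),
$$
and for $m\ge3$ it has a negative entry. None of these is an $O$-sequence. So no Cayley--Bacharach set has $h$-vector $\HH$.
\end{exmp}

\begin{exmp}\label{EX:8}
Consider the inverse system, under contraction, generated by
$$
x_1u^2+x_2uv+x_3v^2\qquad\text{and}\qquad x_4u^2+x_5uv+x_6v^2 .
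$$
In degree $1$ it contains all eight variables. In degree $2$ it has the basis
$$
u^2,\quad uv,\quad v^2,\quad x_1u+x_2v,\quad x_2u+x_3v,\quad x_4u+x_5v,\quad x_5u+x_6v .
$$
Hence $(1,8,7,2)$ is the $h$-vector of an Artinian level algebra. By Lemma~\ref{L:Bertini} and Theorem~\ref{T:nec} (b), it is not the $h$-vector of any reduced level algebra.
\end{exmp}

\section{$O$-sequences with the Condition $a\le b\le ac$}

In this section we realize every solution of \eqref{EQ:level} by a simplicial complex. An {\em ear complex} with $c$ pieces is a simplicial complex
$$
\Delta=D_1\cup\dots\cup D_c ,
$$
where $D_1$ is a triangulated $2$-sphere and, for $i\ge2$, $D_i$ is a triangulated disk which meets $D_1\cup\dots\cup D_{i-1}$ exactly in its boundary. By Steinitz's theorem, these are the two-dimensional complexes with a convex ear decomposition in the sense of Chari \cite{Ch}. The next lemma is a case of Theorem~4.1 in \cite{Sw}. We include the argument to make clear that the field plays no role.

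\begin{lem}\label{L:ear}
An ear complex is doubly Cohen--Macaulay over every field.
\end{lem}

\begin{proof}
By Reisner's criterion, it is enough to check that every vertex link is a $2$-connected graph, and that $\widetilde H_0$ and $\widetilde H_1$ vanish for the complex and for the complement of each vertex. This holds for a sphere. Suppose that it holds for $\Delta$, and attach a disk $D$.

The link of an interior vertex of $D$ is a cycle. The link of a vertex of $\partial D$ gains a new path between two distinct old vertices, so it stays $2$-connected. The space $|\Delta\cup D|\setminus\{v\}$ deformation retracts to $|\Delta|$ if $v$ is interior to $D$, and to $|\Delta|\setminus\{v\}$ if $v\in\partial D$. If $v\notin D$, it is obtained from $|\Delta|\setminus\{v\}$ by attaching a $2$-cell. Attaching a $2$-cell preserves the vanishing of $\widetilde H_0$ and $\widetilde H_1$, which also settles the case of $\Delta\cup D$ itself.
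\end{proof}

A two-dimensional complex with $n$ vertices, $e$ edges and $t$ triangles has $h$-vector
\begin{equation}\label{EQ:fh}
(1,\ n-3,\ e-2n+3,\ t-e+n-1).
\end{equation}
The last entry is the reduced Euler characteristic, which for an ear complex is the number of pieces. We say that $[a,g,c]$ is {\em realizable} if some ear complex has $n=a+3$ vertices, $3n-6+g$ edges and $c$ pieces. Its $h$-vector is then $(1,a,a+g,c)$, and its graph is complete exactly when $g=\binom a2$.

Three operations take an ear complex realizing $[a,g,c]$ to another ear complex.
\begin{itemize}
\item[(I)] Subdividing a triangle at a new vertex gives $[a+1,g,c]$.
\item[(II)] Attaching the cone with a new apex over a cycle of length $r$ gives $[a+1,g+r-3,c+1]$.
\item[(III)] Adding a missing triangle whose three edges are present gives $[a,g,c+1]$.
\end{itemize}

We first attain the lower bound for $c$. The construction uses the zigzag book embedding of the complete graph \cite{BK}.

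\begin{lem}\label{L:book}
If $a\ge1$ and $0\le g\le\binom a2$, then $[a,\,g,\,1+\lceil g/a\rceil]$ is realizable.
\end{lem}

\begin{proof}
Put $n=a+3$ and $p=\lfloor n/2\rfloor$. Let $C$ be the cycle on $\mathbb Z/n$ with edges $\{i,i+1\}$. For $0\le j<p$, list the vertices as $v^j_0,\dots,v^j_{n-1}$, where
$$
v^j_{2i}=j-i\qquad\text{and}\qquad v^j_{2i-1}=j+i .
$$
The triangles $\{v^j_i,v^j_{i+1},v^j_{i+2}\}$, $0\le i\le n-3$, form a disk $P_j$ with boundary $C$. Its interior edges are the $a$ edges $\{v^j_i,v^j_{i+1}\}$ with $1\le i\le n-3$, and every triangle contains one of them. The endpoints of an interior edge of $P_j$ add up to $2j$ or $2j+1$ modulo $n$. Hence two different disks $P_j$ meet exactly in $C$. The union of any $u+2$ of them, with $u\ge0$, is therefore an ear complex realizing $[a,ua,u+1]$.

\medskip
\noindent{\be Case 1.} Suppose that $g\le(p-2)a$, and write $g=ua+q$ with $0\le q<a$. If $q=0$, we are done. If $q>0$, then $u+2\le p-1$. Let $\Delta$ be a union of $u+2$ of the disks, including $P_0$ and $P_2$ but not $P_1$. Write $v_i=v^1_i$, and let $D$ be the disk with triangles
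$$
\{v_i,v_{i+1},v_{i+2}\}\quad(0\le i\le q-1)\qquad\text{and}\qquad\{v_q,v_{q+1},v_{q+3}\}.
$$
This makes sense because $q+3\le n-1$. The interior edges of $D$ are $\{v_i,v_{i+1}\}$ for $1\le i\le q$. They are interior edges of $P_1$, so they are not in $\Delta$. Every triangle of $D$ contains one of them. All boundary edges of $D$ belong to $C$, except for
$$
\{v_q,v_{q+3}\}=
\begin{cases}
\{v^0_{q+1},v^0_{q+2}\},&\text{if $q$ is odd},\\
\{v^2_{q+1},v^2_{q+2}\},&\text{if $q$ is even},
\end{cases}
$$
which belongs to $P_0$ or $P_2$. Thus $\Delta\cap D=\partial D$, and $\Delta\cup D$ realizes $[a,g,u+2]$, as required.

\medskip
\noindent{\be Case 2.} Suppose that $g>(p-2)a$. For odd $a$ we have $(p-2)a=\binom a2$, so $a$ is even and
$$
\frac{a(a-2)}2<g\le\frac{a(a-1)}2 .
$$
In particular $\lceil g/a\rceil=a/2$. By Case 1 for $a-1$, the triple $[a-1,\binom{a-1}2,a/2]$ is realized by a complex whose graph is complete on $a+2$ vertices. The integer $r=3+g-\binom{a-1}2$ satisfies $3\le r\le a+2$. Operation (II) on a cycle of length $r$ gives $[a,g,a/2+1]$.
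\end{proof}

Next we obtain all values of $c$ when the number of vertices is as small as possible.

\begin{lem}\label{L:min}
Let $g\ge0$, and let $a$ be the least positive integer with $g\le\binom a2$. Then $[a,g,c]$ is realizable whenever
$$
1+\lceil g/a\rceil\le c\le a+g+g\mac .
$$
\end{lem}

\begin{proof}
If $g=0$, then $a=c=1$ and we take the boundary of a tetrahedron. So let $g\ge1$, and write $g=\binom{a-1}2+q$ with $1\le q\le a-1$. Then
$$
g\mac=\binom a3+\binom{q+1}2 .
$$
The value $c=1+\lceil g/a\rceil$ is given by Lemma~\ref{L:book}. Since $g/a>(a-3)/2$, this value is at least $\lceil a/2\rceil$. It therefore suffices to treat $c\ge\lceil a/2\rceil+1$.

By Lemma~\ref{L:book}, the triple $[a-1,\binom{a-1}2,\lceil a/2\rceil]$ is realized by a complex whose graph is complete on $a+2$ vertices. Operation (II) on a cycle of length $q+3$ gives $[a,g,\lceil a/2\rceil+1]$. The graph of this complex has $\binom{a+2}2+q+3$ edges and contains $\binom{a+2}3+\binom{q+3}2$ cycles of length three. Fill the empty ones, one at a time, by operation (III). The number of pieces increases by one at each step. By \eqref{EQ:fh}, its final value is
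$$
\begin{array}{lll}
\displaystyle\binom{a+2}3+\binom{q+3}2-\binom{a+2}2-(q+3)+(a+2)
&=&\displaystyle\binom{a+1}3+\binom{q+2}2\\[2.5ex]
&=&a+g+g\mac .
\end{array}
$$
So every required value of $c$ occurs.
\end{proof}

\begin{thm}\label{T:level}
For positive integers $a,b,c$ and $\HH=(1,a,b,c)$, the following are equivalent.
\begin{itemize}
\item[(a)] $\HH$ is the $h$-vector of an ear complex.
\item[(b)] $\HH$ is the $h$-vector of a two-dimensional doubly Cohen--Macaulay complex over $k$.
\item[(c)] $\HH$ is the $h$-vector of a reduced level $k$-algebra.
\item[(d)] $\HH$ is the $h$-vector of a level set of points in $\PP^a$.
\item[(e)] The inequalities \eqref{EQ:level} hold.
\end{itemize}
\end{thm}

\begin{proof}
The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) $\Rightarrow$ (d) are Lemma~\ref{L:ear}, Theorem~\ref{T:Bac} and Lemma~\ref{L:Bertini}.

\medskip
(d) $\Rightarrow$ (e). By Theorem~\ref{T:nec} (b),
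$$
0\le b-a\le\binom a2\qquad\text{and}\qquad c-b\le(b-a)\mac .
$$
An Artinian reduction $A$ has no socle in degree $2$. Hence $A_2$ embeds in $\operatorname{Hom}_k(A_1,A_3)$, and $b\le ac$.

\medskip
(e) $\Rightarrow$ (a). With $g=b-a$, the inequalities \eqref{EQ:level} read
$$
0\le g\le\binom a2\qquad\text{and}\qquad1+\lceil g/a\rceil\le c\le a+g+g\mac .
$$
Let $a_0\le a$ be the least positive integer with $g\le\binom{a_0}2$.

\medskip
\noindent{\be Case 1.} Suppose that $c\ge1+\lceil g/a_0\rceil$. Put $c_0=\min\{c,\ a_0+g+g\mac\}$. Then $[a_0,g,c_0]$ is realizable by Lemma~\ref{L:min}, and $0\le c-c_0\le a-a_0$. Apply operation (II) with $r=3$ exactly $c-c_0$ times. Then apply operation (I) until there are $a+3$ vertices.

\medskip
\noindent{\be Case 2.} Suppose that $c<1+\lceil g/a_0\rceil$. For $a'\ge a_0$ we have
$$
\frac g{a'}-\frac g{a'+1}=\frac g{a'(a'+1)}<1 .
$$
So $\lceil g/a'\rceil$ drops by at most one when $a'$ increases by one. Hence $c=1+\lceil g/a'\rceil$ for some $a_0\le a'\le a$. By Lemma~\ref{L:book}, $[a',g,c]$ is realizable, and $a-a'$ applications of operation (I) finish the proof.
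\end{proof}

The doubly Cohen--Macaulay property is unchanged by field extension. Using \eqref{EQ:fh}, we may therefore restate the result for complexes as follows.

\begin{cor}
Over any field, a two-dimensional doubly Cohen--Macaulay complex with $n$ vertices, $e$ edges and $t$ triangles exists if and only if $n\ge4$, $\ 3n-6\le e\le\binom n2$, and
$$
\frac{(n-2)(e-n)}{n-3}\le t\le 2e-3n+4+(e-3n+6)\mac .
$$
\end{cor}

\begin{exmp}
For $n=8$ and $e=28$, the possible numbers of triangles are $24\le t\le56$. The minimum is attained by $P_0\cup P_1\cup P_2\cup P_3$ in Lemma~\ref{L:book}, with $h$-vector $(1,5,15,3)$. The maximum is attained by the $2$-skeleton of the $7$-simplex.
\end{exmp}

\section{Cayley--Bacharach $O$-sequences of Socle Degree $3$}

A Cayley--Bacharach set need not satisfy $b\le ac$. To cover the range $b>ac$, we take general points on a monomial curve. For a finite set $T$ of integers, let $jT$ denote the set of sums of $j$ elements of $T$, repetitions allowed. The first paragraph of the next proof recalls the known sizes of $2T$ (see Section 5 of \cite{Na} for this circle of questions).

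\begin{lem}\label{L:curve}
If $a\le b\le\binom{a+1}2$ and $1\le c\le a$, then $(1,a,b,c)$ is the $h$-vector of a Cayley--Bacharach set.
\end{lem}

\begin{proof}
We first find a set $T$ of $a+1$ nonnegative integers with $|2T|=1+a+b$, by induction on $a$. If $b\le2a-1$, take $T=\{0,1,\dots,a-1\}\cup\{b\}$. Then $2T=\{0,1,\dots,a+b-1\}\cup\{2b\}$. This includes the case $a=1$. If $b\ge2a$, then $a-1\le b-a\le\binom a2$, so there is a set $T'$ of $a$ integers with $|2T'|=b$. Adjoining a sufficiently large integer to $T'$ creates $a+1$ new sums.

Put $n=1+a+b+c$. Since $3T=2T+T$, we have
$$
|3T|\ge|2T|+|T|-1\ge n .
$$
Choose general $t_1,\dots,t_n\in k$, and let $X\subset\PP^a$ consist of the points with coordinates $(t_i^u)_{u\in T}$. Every minor of the matrix
$$
(t_i^u),\qquad 1\le i\le n,\quad u\in T\cup2T\cup3T,
$$
is a nonzero polynomial in $t_1,\dots,t_n$, so none of these minors vanishes. Hence, for $1\le j\le3$, any $n'$ of the points impose $\min\{n',|jT|\}$ conditions on forms of degree $j$. It follows that the $n$ points are distinct and that $X$ has $h$-vector $(1,a,b,c)$. Since $n-1\ge|2T|$, any $n-1$ points of $X$ impose as many conditions on quadrics as $X$ does. So $X$ is a Cayley--Bacharach set.
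\end{proof}

\begin{thm}\label{T:CB}
Let $a,b,c$ be positive integers. Then $(1,a,b,c)$ is the $h$-vector of a Cayley--Bacharach set if and only if
\begin{equation}\label{EQ:CB}
(1,\ a-2m-1,\ b-a+m,\ \max\{c-b,0\})
\end{equation}
is an $O$-sequence for some integer $0\le m\le c-1$.
\end{thm}

\begin{proof}
Necessity is Theorem~\ref{T:nec} (a). Conversely, given such an $m$, put
$$
(a',b',c')=(a-2m,\ b-m,\ c-m).
$$
Then $a',c'\ge1$, and \eqref{EQ:CB} is the sequence $(1,a'-1,b'-a',\max\{c'-b',0\})$. Hence
$$
a'\le b'\le\binom{a'+1}2\qquad\text{and}\qquad c'\le b'+(b'-a')\mac .
$$
If $b'\le a'c'$, then Theorem~\ref{T:level} gives a level set with $h$-vector $(1,a',b',c')$. If $b'>a'c'$, then $c'<(a'+1)/2\le a'$, and Lemma~\ref{L:curve} applies. In either case there is a Cayley--Bacharach set $X_0\subset\PP^{a'}$ with $h$-vector $(1,a',b',c')$.

Choose a subspace $\PP^{a'}$ and $m$ lines in $\PP^a$ which together span $\PP^a$. They are independent, since $a+1=(a'+1)+2m$. Place $X_0$ in the subspace, let $X_i$ consist of four points on the $i$-th line, and put $X=X_0\cup X_1\cup\dots\cup X_m$. In the notation of Remark~\ref{R:dict}, the space $V$ of $X$ is the direct sum of the corresponding spaces $V_i$ of the $X_i$. Therefore
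$$
V^j=V_0^j\oplus V_1^j\oplus\dots\oplus V_m^j\qquad(j\ge1).
$$
For $i\ge1$, the spaces $V_i$, $V_i^2$, $V_i^3$ have dimensions $2$, $3$, $4$. So the $h$-vector of $X$ is
$$
(1,\ a'+2m,\ b'+m,\ c'+m)=(1,a,b,c).
$$
Each $X_i$ is a Cayley--Bacharach set of socle degree $3$, so no $V_i^2$ contains the indicator function of a point. The same then holds for $V^2$, and $X$ is a Cayley--Bacharach set.
\end{proof}

\begin{rem}
Only one value of $m$ has to be tested, namely the largest $m\ge0$, if there is one, with
$$
m\le c-1,\qquad 2m\le a-1,\qquad b-a+m\le\binom{a-2m}2 .
$$
Indeed, the remaining conditions $b-a+m\ge0$ and $c-b\le(b-a+m)\mac$ become weaker as $m$ grows.
\end{rem}

\begin{exmp}
Consider $\HH=(1,5,5,c)$. By Macaulay's bound, it is the $h$-vector of a set of points exactly when $c\le7$. By Theorem~\ref{T:CB}, it is the $h$-vector of a Cayley--Bacharach set exactly when $c\le6$. By Theorem~\ref{T:level}, it is the $h$-vector of a level set exactly when $c\le5$.

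The sequence $(1,8,7,2)$ of Example~\ref{EX:8} satisfies Theorem~\ref{T:CB} with $m=1$. It is thus the $h$-vector of an Artinian level algebra and of a Cayley--Bacharach set, but of no level set of points.
\end{exmp}

\end{document}
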